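\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Coc}{\mathrm{Coc}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Cosp}{\mathrm{Cosp}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\pp}{\mathbin{\square}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Var}[Theorem]{Variant}
\newtheorem*{AxiomMC}{Axiom MC}

\begin{document}
\title[Skew transfer of monoidal structure]{Skew transfer of monoidal structure to algebraic models of higher categories}
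\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor product of a monoidal model category can be transferred, as a monoidal skew closed structure, along any zigzag of Quillen equivalences ending in a flexible model category. The objects of such a category are presheaves equipped with operations that satisfy no equations. Examples include algebraic models of $(\infty,n)$-categories for every $n$. The transferred internal hom consists of weak maps and never needs to be derived. We also prove a coherence theorem: each category enriched in the original base is equivalent to one strictly enriched in the skew structure.
\end{abstract}
\maketitle

\section{Introduction}

Given an equivalence of categories $F:\W\to\C$ with inverse $U$, a monoidal closed structure on $\W$ passes to $\C$ by the formula
\begin{equation}
A\otimes B=F(UA\otimes UB).
\end{equation}
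A Quillen equivalence only transports the structure on the homotopy category. This matters for algebraic models of higher categories. Their morphisms preserve specified composites exactly, whereas an internal hom ought to consist of weak maps, so one cannot expect the bijection
\begin{equation}\label{eq:normal}
\C(A,B)\cong\C(I,[A,B]).
\end{equation}

Bourke \cite{Bou17} saw that the skew structures of Szlach\'anyi \cite{Sz} and Street \cite{St}, which do without \eqref{eq:normal}, suit this situation. He gave conditions under which they derive to genuine monoidal closed structures, and constructed examples on bicategories and on the algebras for pseudo-commutative 2-monads. These were meant as a first step towards higher dimensions. Bourke and Lobbia \cite{BL1,BL2,BL3} have since treated Gray-categories, and Shoikhet \cite{Sh} has a related construction for dg categories. In each case the structure is written down by hand, and the work grows quickly with the dimension.

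The standard for such constructions is set by the Gray tensor product of 2-categories; compare the introduction to \cite{BL1}. It has an internal hom, it is homotopically correct, and every tricategory is equivalent to a category enriched in it \cite{GPS}. We obtain these three properties for fully weak algebraic models in all dimensions at once, and for every tensor product that their homotopy theory carries.

Call a model category \emph{flexible} if it is obtained from a presheaf category by repeatedly adjoining operations with prescribed boundaries, and all of its objects are fibrant. Algebraic Kan complexes, quasi-categories, $\Theta_n$-sets and $\infty$-operads are examples. Let $\C$ be flexible, and Quillen equivalent to a monoidal model category $\W$ with cofibrant unit. Theorems~\ref{thm:main} and~\ref{thm:coherence} provide a skew monoidal structure \emph{on the category $\C$ itself} with the following properties.
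\begin{enumerate}
\item It is closed. The elements of $[A,B]$ are weak maps, and $[-,-]$ preserves all weak equivalences.
\item It satisfies Bourke's Axiom MC and is homotopy monoidal. A single monoidal functor $\C\to\W$ identifies it with the structure of $\W$ up to weak equivalence.
\item Every $\W$-category is equivalent to a category strictly enriched in $\C$.
\end{enumerate}
It follows that every presentably monoidal structure on the $\infty$-category of $\C$ is presented by a skew one on $\C$. The general results known to us, due to Lurie \cite{HA} and Nikolaus and Sagave \cite{NS}, build a new model category for the purpose, as does Campbell \cite{Cam26} for bicategories.

Our structures are not canonical, and we do not give them a point-set symmetry. Nor do we recover those on bicategories and Gray-categories, whose definitions involve equations. Some restriction on equations is unavoidable, since we show that the theorem is false for topological categories.

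The paper is arranged as follows. Section 2 recalls how an action of a genuine monoidal category gives a skew structure. Section 3 gives a monoidal form of the small object argument, which supplies the acting category. Section 4 introduces flexible model categories and proves that left adjoints out of them lift along Quillen equivalences. Section 5 combines these ingredients to prove the transfer theorem, and Section 6 proves the coherence theorem. Section 7 contains the applications to higher categories and two counterexamples. A cardinality estimate is left to the appendix.

\section{Skew structures arising from actions}

\subsection{Background}
A \emph{skew monoidal category} \cite{Sz} has a tensor product $\otimes$, a unit $I$ and natural maps $\alpha:(A\otimes B)\otimes C\to A\otimes(B\otimes C)$, $l:I\otimes A\to A$ and $r:A\to A\otimes I$ satisfying
\begin{gather*}
\alpha\alpha=(1\otimes\alpha)\alpha(\alpha\otimes1),\qquad l\alpha=l\otimes1,\qquad (1\otimes l)\alpha(r\otimes1)=1,\\
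\alpha r=1\otimes r,\qquad l_Ir_I=1.
\end{gather*}
If each $-\otimes B$ has a right adjoint $[B,-]$ then these form a skew closed structure \cite{St}, and the category is called \emph{monoidal skew closed}. A \emph{monoidal functor} $G$ has natural maps $m:GA\otimes GB\to G(A\otimes B)$ and a map $u:I\to GI$ such that
\begin{equation}\label{eq:monfun}
G\alpha\circ m(m\otimes1)=m(1\otimes m)\alpha,\qquad Gl\circ m(u\otimes1)=l,\qquad m(1\otimes u)r=Gr.
\end{equation}
For $\C$ skew monoidal, a \emph{$\C$-category} $\mathbf B$ \cite{St,Cam18} has hom-objects in $\C$, compositions $M:\mathbf B(d,e)\otimes\mathbf B(c,d)\to\mathbf B(c,e)$ and identities $j:I\to\mathbf B(c,c)$. They satisfy
\[
M(M\otimes1)=M(1\otimes M)\alpha,\qquad M(j\otimes1)=l,\qquad M(1\otimes j)r=1.
\]
A monoidal functor $G$, applied to hom-objects, gives an enriched category $G\mathbf B$.

When a monoidal skew closed category is also a model category, Bourke's compatibility condition reads as follows.

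\begin{AxiomMC}
The unit is cofibrant. If $X$ is cofibrant then $-\otimes X$ is left Quillen, and $X\otimes-$ preserves weak equivalences between cofibrant objects.
\end{AxiomMC}

Under this axiom the structure derives to the homotopy category. The derived structure is genuinely monoidal exactly when $\alpha$, $l$ and $r$ are weak equivalences at cofibrant objects, and the skew structure is then called \emph{homotopy monoidal} \cite[Section 5]{Bou17}.

\subsection{Actions}
Let a monoidal category $(\V,\cdot,1)$ act on the right of a category $\C$. We write the action as $A\ast v$ and suppress its invertible constraints. Let $I\in\C$, and suppose that $I\ast-:\V\to\C$ has a right adjoint $U$, with counit $\epsilon$. Put
\[
A\otimes B=A\ast UB.
\]
Let $m:UB\cdot UC\to U(B\otimes C)$ be the transpose of $\epsilon_B\ast UC$, and let $u:1\to UI$ be the transpose of $1_I$. The following is well known; compare \cite{ACU,Sz}.

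\begin{Proposition}\label{prop:action}
The maps $\alpha=A\ast m$, $l=\epsilon$ and $r=A\ast u$ make $\C$ skew monoidal, and $(U,m,u)$ is a monoidal functor. If each $-\ast v$ has a right adjoint then $\C$ is monoidal skew closed.
\end{Proposition}
\begin{proof}
We check \eqref{eq:monfun} for $U$ by transposing. Both sides of the first equation, as maps $UB\cdot UC\cdot UD\to U(B\otimes(C\otimes D))$, have transpose $\epsilon_B\ast m$. Both sides of the second have transpose $\epsilon_B$, and both sides of the third have transpose $\epsilon_B\ast u$. Applying $A\ast-$ to these equations gives the first, third and fourth skew monoidal axioms. The other two are the definitions of $m$ and $u$.
\end{proof}

\begin{Var}\label{var:action}
Suppose also that $\V$ acts on the left of a category $\V'$, and that we have a functor $\ast:\C\times\V'\to\D$ with coherent isomorphisms $(A\ast v)\ast X\cong A\ast(v\cdot X)$. Suppose that each $-\ast X:\C\to\D$ has a right adjoint, and that $I\ast-:\V'\to\D$ has a right adjoint $U'$. Put $A\odot Y=A\ast U'Y$ and define
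\[
m:UB\cdot U'Y\to U'(B\odot Y),\quad \alpha:(A\otimes B)\odot Y\to A\odot(B\odot Y),\quad l:I\odot Y\to Y
\]
as before. The same proof gives the first two equations of \eqref{eq:monfun} and the first three skew monoidal axioms, with the last variable in $\D$.

Define $\langle Y,Z\rangle\in\C$ by $\C(A,\langle Y,Z\rangle)\cong\D(A\odot Y,Z)$, with counit $ev$. Take the transposes of $ev(1\odot ev)\alpha$ and of $l$ as compositions and identities. The three axioms just mentioned transpose to the three axioms for a $\C$-category. The two equations from \eqref{eq:monfun} show that the maps
\begin{equation}\label{eq:leftaction}
U'ev\circ m:U\langle Y,Z\rangle\cdot U'Y\to U'Z
\end{equation}
form an associative and unital action.
\end{Var}

\section{A monoidal small object argument}

We need a cofibrant replacement comonad that is monoidal. Related constructions appear in the work of Athorne \cite{Ath} and Riehl \cite{Ri}, and Campbell \cite{Cam18} proposed skew enrichment as the setting for enriched cofibrant replacement. The version below is Quillen's original argument, with the stage of attachment recorded as part of each cell.

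Let $\kappa$ be a regular cardinal. Let $\E$ be a locally $\kappa$-presentable monoidal category whose tensor product is cocontinuous in each variable, and whose $\kappa$-presentable objects include the unit and are closed under $\otimes$. The arrow category of $\E$ is monoidal under the pushout product $\pp$, with unit $0\to1$. Let $J$ be a set of maps between $\kappa$-presentable objects and $J^*$ the free monoid on $J$. We regard a word $\tau\in J^*$ as the pushout product of its letters.

For a functor $X:\kappa\to\E$ and $r<\kappa$, write $\ell_rX$ for the map $X_{<r}=\operatorname{colim}_{p<r}X_p\to X_r$.

\begin{Definition}
A \emph{complex} is a functor $X:\kappa\to\E$ together with a set of \emph{cells}. Each cell has a \emph{stage} $r<\kappa$, a \emph{type} $\tau\in J^*$ and a \emph{characteristic square} $\tau\to\ell_rX$. For each $r$, the square $\coprod\tau\to\ell_rX$ formed from the cells of stage $r$ must be a pushout. A morphism of complexes is a natural transformation together with a function on cells that respects stages, types and characteristic squares.
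\end{Definition}

We write $\V$ for the category of complexes, and $|X|$ for $\operatorname{colim}X$. Each $|X|$ is a $J^*$-cell complex in the usual sense.

\begin{Proposition}\label{prop:soa}
The category $\V$ is monoidal and $|-|:\V\to\E$ is strong monoidal. This functor has a right adjoint $N$, and each counit $|NE|\to E$ has the right lifting property with respect to $J^*$.
\end{Proposition}
\begin{proof}
The natural (Hessenberg) sum $\oplus$ of ordinals makes $\kappa$ a monoid, and is strictly increasing in each variable. Day convolution
\[
(X\cdot Y)_r=\operatorname{colim}_{p\oplus q\le r}X_p\otimes Y_q
\]
makes $\E^\kappa$ monoidal, with $\operatorname{colim}:\E^\kappa\to\E$ strong monoidal.

The domain of $\ell_pX\pp\ell_qY$ is the colimit of $X_{p'}\otimes Y_{q'}$ over $(p',q')<(p,q)$ in the product order, and all such pairs have $p'\oplus q'<p\oplus q$. So there are canonical squares
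\[
\ell_pX\pp\ell_qY\to\ell_{p\oplus q}(X\cdot Y).
\]
They are associative and unital, being induced by colimit coprojections. The poset $\{p\oplus q\le r\}$ arises from $\{p\oplus q<r\}$ by adding pairwise incomparable maximal elements. Therefore the square $\coprod_{p\oplus q=r}\ell_pX\pp\ell_qY\to\ell_r(X\cdot Y)$ is a pushout.

For complexes $X$ and $Y$, let the cells of $X\cdot Y$ be the pairs of cells. We add their stages using $\oplus$, concatenate their types, and compose the pushout product of their characteristic squares with the canonical square. Since $\pp$ preserves coproducts and pushout squares in each variable, this is a complex. The unit is constant at $1$, with one cell, of stage $0$ and empty type. The constraints are those of $\E^\kappa$ and of the cartesian product of sets.

We build $NE$, with a cocone to $E$, by recursion. Its cells of stage $r$ and type $\tau$ are all the squares from $\tau$ to $(NE)_{<r}\to E$, and $(NE)_r$ is the resulting pushout. Let $f:|X|\to E$ be given. A morphism $X\to NE$ over $f$ must send a cell of stage $r$ to the square formed from its characteristic square, the map $X_{<r}\to(NE)_{<r}$ and $f$. This in turn determines $X_r\to(NE)_r$. By recursion there is exactly one such morphism, so $N$ is right adjoint to $|-|$. Finally, the domain of $\tau$ is $\kappa$-presentable, so any lifting problem factors through some $(NE)_{<r}$ and is solved by a cell of stage $r$.
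\end{proof}

\begin{Var}\label{var:soa}
Let $\E$ act on the left of a locally presentable category $\E'$, cocontinuously in each variable. Let $(y_c)$ be a small family in $\E'$ such that each $-\cdot y_c$ preserves $\kappa$-presentable objects. Define the category $\V'$ of complexes in $\E'$ using pairs $(\tau,c)$ as types, interpreted as the maps $\tau\cdot y_c$. The same proof shows that $\V$ acts on $\V'$, that $|-|:\V'\to\E'$ respects the actions, and that it has a right adjoint whose counit has the right lifting property for all $\tau\cdot y_c$.
\end{Var}

\section{Flexible model categories}

\subsection{Conventions}
From now on a \emph{model category} is combinatorial, with generating cofibrations and generating trivial cofibrations that have cofibrant domains. The condition on trivial cofibrations follows from that on cofibrations \cite{Bar}. A cocontinuous functor is then left Quillen if and only if it preserves cofibrations, and weak equivalences between cofibrant objects. We use three standard facts.
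\begin{itemize}
\item[(H1)] Pushouts along cofibrations and transfinite composites of cofibrations are homotopy colimits, provided that all the objects are cofibrant.
\item[(H2)] Whether a map into a fibrant object extends along a cofibration of cofibrant objects depends only on its homotopy class.
\item[(H3)] Let $f:X\to Y$ be a map of fibrant objects with $X$ cofibrant. A \emph{weak lift} in a square from a cofibration $A\to B$ to $f$ is a diagonal making the upper triangle commute, and the lower one commute up to homotopy under $A$. If $f$ is a weak equivalence then weak lifts exist whenever $A$ is cofibrant. If weak lifts exist for all generating cofibrations then $f$ is a weak equivalence. See \cite{Bou20a} or \cite[Appendix A.2]{He20}.
\end{itemize}

For locally presentable $\X$ and $\Y$, the category $\Coc(\X,\Y)$ of cocontinuous functors is locally presentable \cite{Bird}. We write $T^\vee$ for the right adjoint of $T$. Suppose that $\X$ and $\Y$ have classes of cofibrations, each generated by a set. For $\phi:S\to T$ and $i:A\to B$ let $\phi\pp i$ be the map $TA+_{SA}SB\to TB$.

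We call $\phi$ a \emph{cofibration} if $\phi\pp i$ is a cofibration whenever $i$ is. It suffices to test this on generators. Thus $T$ is cofibrant exactly when it preserves cofibrations. Cofibrations are stable under pushouts, transfinite composites and retracts. They are also stable under the pushout product associated to composition of functors, because
\begin{equation}\label{eq:leibniz}
(\psi\pp\phi)\pp i\cong\psi\pp(\phi\pp i).
\end{equation}
When $\Y$ is a model category, we call $\phi$ a \emph{weak equivalence} if its components at cofibrant objects are weak equivalences.

\subsection{Algebraic injectives}
Let $K$ be a set of maps in a locally presentable category $\X$. An object of $\Inj(K)$ is an object $X$ together with a chosen extension of each map $A\to X$ along each $k:A\to B$ in $K$. Morphisms preserve the choices. This category is locally presentable, and its forgetful functor is accessible and monadic \cite{Bou20a}. We write $F$ for the left adjoint.

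\begin{Lemma}\label{lem:inj}
For $\Y$ locally presentable, restriction along $F$ is an equivalence from $\Coc(\Inj(K),\Y)$ to the following category. Its objects are functors $S\in\Coc(\X,\Y)$ equipped with a retraction of $Sk$ for each $k\in K$. Its morphisms are the transformations commuting with the retractions.
\end{Lemma}
\begin{proof}
Pass to right adjoints. A lift of $S^\vee:\Y\to\X$ to $\Inj(K)$ consists of a natural section of $\Y(SB,-)\to\Y(SA,-)$ for each $k$. By Yoneda this is a retraction of $Sk$. Any such lift is continuous and accessible, hence a right adjoint. The claim about morphisms also follows from Yoneda.
\end{proof}

\begin{Theorem}[Nikolaus \cite{Ni}, Bourke \cite{Bou20a}]\label{thm:nik}
Let $\X$ be a model category with generating trivial cofibrations $K$. Then $\X^f=\Inj(K)$ has a model structure generated by the images under $F$ of the generating cofibrations and trivial cofibrations. All of its objects are fibrant, and $F$ is a left Quillen equivalence.
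\end{Theorem}

\subsection{Definition and examples}
A \emph{category of shapes} is a small category $\mathbb A$ with a well-ordering of its objects and a subpresheaf $\partial a\subseteq ya$ of each representable. We require $\partial a$ to be a cell complex on the inclusions $\partial b\to yb$ with $b<a$.

\begin{Definition}
A model category $\C$ is \emph{flexible} if all of its objects are fibrant and it is the last term of an ordinal-indexed tower $\C_0\leftarrow\C_1\leftarrow\cdots\leftarrow\C_\lambda$ of the following kind.
\begin{enumerate}
\item $\C_0$ is the category of presheaves on a category of shapes.
\item The cofibrations of each $\C_\beta$, including those of $\C$, are generated by the images of the maps $\partial a\to ya$ under the free functor $\C_0\to\C_\beta$.
\item $\C_{\beta+1}=\Inj(K_\beta)$ for a set $K_\beta$ of cofibrations between cofibrant objects of $\C_\beta$. At a limit ordinal the tower has the limit of the earlier terms.
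\end{enumerate}
\end{Definition}

All terms of the tower are locally presentable \cite{Bird}. To see what (3) means, let $k:A\to B$ attach one cell. Algebraic injectivity for $k$ is an operation which takes a diagram of shape $A$ and returns a cell with a prescribed boundary. The boundary may involve earlier operations. The name is borrowed from the flexible 2-monads of \cite{BKP}.

\begin{Examples}\label{ex:flexible}
(1) Suppose that $\X$ is a model structure on presheaves over a category of shapes, with cofibrations generated by the boundary inclusions. Then $\X^f$ is flexible. This covers simplicial sets with the Kan--Quillen or Joyal structure, $\Theta_n$-sets \cite{Ara}, $\Theta_n$-spaces \cite{Re} and dendroidal sets \cite{CM}. Nikolaus's algebraic quasi-categories \cite{Ni}, which use only inner horns, are also flexible.

(2) By \cite{Du}, every model category is Quillen equivalent to a localisation of the projective structure on simplicial presheaves over a small category. This falls under (1), with boundaries $yc\times\partial\Delta^n$. So every presentable homotopy theory has flexible models.

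(3) The Grothendieck $\infty$-groupoids for any coherator are the last term of a tower as above, of length $\omega$ and starting from globular sets \cite{Bou20b}. We discuss their homotopy theory in Section~\ref{sec:applications}.
\end{Examples}

\begin{Lemma}\label{lem:detect}
Let $\Y$ be a model category and $\phi$ a map between cofibrant objects of $\Coc(\C_\beta,\Y)$. If $\phi$ is a weak equivalence at the free object on each representable, then $\phi$ is a weak equivalence.
\end{Lemma}
\begin{proof}
By (H1), if $\phi$ is a weak equivalence at the domains and codomains of some generating cofibrations, then it is one at every cell complex built from them. Induction on $a$ shows that it is one at the free object on each $\partial a$. Hence it is one at all cell complexes and their retracts.
\end{proof}

\subsection{Lifting along a Quillen equivalence}
By Lemma~\ref{lem:inj}, a left adjoint out of a flexible category is a diagram together with successive choices of retractions. Such data are homotopy invariant, in the spirit of Boardman and Vogt \cite{BV}. Lifting arguments of this kind are used by Henry \cite{He16} and Barton \cite{Barton}. We need a relative version.

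Fix a left Quillen equivalence $L:\Y\to\N$ between model categories in which \emph{all objects are fibrant}. Let $\Cosp(L)$ be the category of cospans
\[
z=(Ly\to h\leftarrow n),\qquad y\in\Y,\quad h,n\in\N.
\]
It is locally presentable, with colimits formed componentwise. A map $z\to z'$ is a \emph{cofibration} if $y\to y'$, $n\to n'$ and $h+_{Ly+n}(Ly'+n')\to h'$ are cofibrations. Call $z$ \emph{good} if $y$, $h$ and $n$ are cofibrant and both legs are weak equivalences.

\begin{Lemma}\label{lem:cospan}
Let $z\to z'$ be a cofibration and $f:z\to z''$ a map, with all three objects good. Any extension $\sigma:n'\to n''$ of $f_n$ is the $n$-component of an extension $z'\to z''$ of $f$.
\end{Lemma}
\begin{proof}
Put $P=(h+_nn')+_{Ly}Ly'$. The maps $h+_nn'\to P\to h'$ are cofibrations. Their composite is a weak equivalence, since both ends receive a weak equivalence from $n'$. As $h''$ is fibrant, the map $h+_nn'\to h''$ given by $f_h$ and $\sigma$ extends to some $g:h'\to h''$.

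Since $L$ is a Quillen equivalence, $y''\to L^\vee h''$ is a weak equivalence. Apply (H3) to the square from $y\to y'$ to this map which is formed by $f_y$ and the transpose of $Ly'\to h'\to h''$. We obtain $s:y'\to y''$ extending $f_y$. Because $L$ preserves relative cylinders, the composite of $Ls$ with $Ly''\to h''$ is homotopic under $Ly$ to the restriction of $g$.

Pushing this homotopy out shows that the map $P\to h''$ given by $f_h$, $\sigma$ and $Ls$ is homotopic to the restriction of $g$. By (H2) it extends to $h'$. This extension, together with $s$ and $\sigma$, is the required map.
\end{proof}

Let $\C$ be flexible. A cocontinuous functor $\Phi:\C\to\Cosp(L)$ is a cospan $LT\to H\leftarrow S$ of cocontinuous functors. We call it \emph{good} if $T$, $H$ and $S$ are cofibrant and both legs are weak equivalences. In that case, if $S$ is left Quillen then so is $T$, because $L$ reflects weak equivalences between cofibrant objects.

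\begin{Theorem}\label{thm:lift}
Let $\Phi=(LT\to H\leftarrow S)$ be good and let $S\to S'$ be a cofibration in $\Coc(\C,\N)$. Then $S\to S'$ extends to a cofibration $\Phi\to\Phi'$ with $\Phi'=(LT'\to H'\leftarrow S')$ good.
\end{Theorem}
\begin{proof}
We construct $\Phi\to\Phi'$ on each $\C_\beta$ in turn. Functors on $\C$ are restricted to $\C_\beta$ along the free functor.

On $\C_0$ we identify cocontinuous functors with $\mathbb A$-indexed diagrams. A generating projective cofibration of diagrams corresponds to a transformation $X\mapsto(X(a)\cdot A\to X(a)\cdot B)$, with $A\to B$ a cofibration. Since the maps $\partial a\to ya$ are monic, it follows that projective cofibrations are cofibrations in our sense.

Let $H_1=H+_SS'$. By (H1), $S'\to H_1$ is a pointwise weak equivalence of diagrams. Make two factorisations
\[
T\to T'\to L^\vee H_1,\qquad H+_{LT+S}(LT'+S')\to H'\to H_1,
\]
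each into a projective cofibration followed by a pointwise trivial fibration. Then $\Phi\to\Phi'$ is a cofibration, so $T'$ and $H'$ are cofibrant. The map $LT'\to H_1$ is a pointwise weak equivalence because $L$ is a Quillen equivalence. Hence so are both legs of $\Phi'$, and $\Phi'$ is good by Lemma~\ref{lem:detect}.

Any extension of $\Phi\to\Phi'$ to a later $\C_\beta$ is again a cofibration, as this is tested on generators. Its codomain is again good, by Lemma~\ref{lem:detect}. So it remains only to find extensions lying over $S\to S'$.

Suppose that we have reached $\C_\beta$, and let $k:A\to B$ belong to $K_\beta$. By Lemma~\ref{lem:inj} we are given a retraction $\rho$ of $\Phi k$ and a compatible retraction $\sigma$ of $S'k$. The map
\[
z=\Phi'A+_{\Phi A}\Phi B\longrightarrow\Phi'B
\]
is a cofibration, and $z$ is good by (H1). The identity and $\rho$ give a map $z\to\Phi'A$, whose $n$-component is extended by $\sigma$. Lemma~\ref{lem:cospan} now gives a retraction of $\Phi'k$ which lies over $\sigma$ and is compatible with $\rho$. By Lemma~\ref{lem:inj} these retractions extend $\Phi\to\Phi'$ to $\C_{\beta+1}$.

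On right adjoints each step is a strict lift through a forgetful functor. At a limit ordinal the lifts therefore assemble into a continuous accessible functor to the limit, and likewise for the transformation.
\end{proof}

\begin{Proposition}\label{prop:single}
Let a flexible $\C$ be joined to a model category $\W$ by a zigzag of Quillen equivalences. Then there is a left Quillen equivalence $L:\C\to\W^f$ inducing the same equivalence of homotopy theories as the zigzag followed by $F$.
\end{Proposition}
\begin{proof}
If $\X\to\Y$ is left Quillen and all objects of $\Y$ are fibrant, then the images of the generating trivial cofibrations have retractions. So the functor extends to $\X^f$ by Lemma~\ref{lem:inj}. The extension is left Quillen, and is a Quillen equivalence if the original functor is. We may therefore replace each term $\X$ of the zigzag after $\C$ by $\X^f$.

Now start with $1_\C$ and move along the zigzag. At a forward arrow, compose. At a backward arrow, apply Theorem~\ref{thm:lift} with $\Phi=0$ and take $T'$.
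\end{proof}

\section{Transferring monoidal structure}

Throughout this section and the next, $\C$ is a flexible model category and $(\W,\otimes,1)$ is a monoidal model category with cofibrant unit. They are joined by a zigzag of Quillen equivalences, and $I$ is any cofibrant object of $\C$ corresponding to $1$.

Put $\N=\W^f$. By Proposition~\ref{prop:single} we have left Quillen equivalences
\[
\W\xrightarrow{\ F\ }\N\xleftarrow{\ L\ }\C.
\]
Since $F1$ is cofibrant and $LI$ is fibrant, we can choose a weak equivalence $F1\to LI$.

\subsection{Endofunctors that represent a right multiplication}
Let $\E$ be the category whose objects $X$ consist of
\begin{itemize}
\item an object $w\in\W$;
\item a functor $S\in\Coc(\N,\N)$ with an isomorphism $SF\cong F(-\otimes w)$;
\item functors $T\in\Coc(\C,\C)$ and $H\in\Coc(\C,\N)$, with a cospan $LT\to H\leftarrow SL$.
\end{itemize}
Morphisms are families of maps commuting with the structure. As a limit of locally presentable categories and cocontinuous functors, $\E$ is locally presentable, with componentwise colimits \cite{Bird}.

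Consider the comma category $L{\downarrow}\N$ of pairs $(A,LA\to n)$. Each such pair is the pushout of $(A,LA)\leftarrow(0,LA)\to(0,n)$. It follows that $S$, $T$ and the cospan amount to a cocontinuous endofunctor of $L{\downarrow}\N$ preserving the objects of the form $(0,n)$, namely
\[
(A,n)\mapsto(TA,\ HA+_{SLA}Sn).
\]
Composing these endofunctors makes $\E$ monoidal. The unit is $(1,1_\N,1_\C,L)$, and
\begin{equation}\label{eq:tensorE}
(w,S,T,H)\otimes(w',S',T',H')=(w\otimes w',\ S'S,\ T'T,\ H'T+_{S'LT}S'H).
\end{equation}
This is cocontinuous in each variable. There is a right action $A\ast X=TA$ on $\C$, and there are cocontinuous functors
\[
\omega:\E\to\W,\quad \omega X=w,\qquad\qquad \pi:\E\to\C,\quad \pi X=I\ast X,
\]
of which $\omega$ is strong monoidal.

A map $X\to X'$ is a \emph{cofibration} if $w\to w'$, $T\to T'$ and $H+_{LT}LT'\to H'$ are cofibrations. Then $H\to H'$ is a cofibration. So is $S\to S'$, by the pushout product axiom in $\W$ and the description of the generators of $\N$. An object is \emph{good} if it is cofibrant and both legs of its cospan are weak equivalences. A \emph{good cofibration} is a cofibration between good objects.

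For good $X$, the functor $S$ is left Quillen because $SF\cong F(-\otimes w)$ is. Hence $T$ is left Quillen too. Using $Fw\cong SF1\to SLI$, we obtain weak equivalences
\begin{equation}\label{eq:zigzag}
F\omega X\longrightarrow HI\longleftarrow L\pi X,
\end{equation}
natural in good $X$. The second of them is a cofibration.

\begin{Lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item The initial object and the unit are good. Good objects are closed under tensor products, retracts, pushouts along cofibrations and transfinite composites of cofibrations.
\item Good cofibrations are closed under pushout products.
\item For a map $f$ of good objects, the following are equivalent: $\omega f$ is a weak equivalence; $A\ast f$ is one for all cofibrant $A$; $\pi f$ is one.
\end{enumerate}
\end{Lemma}
\begin{proof}
Give $L{\downarrow}\N$ the Reedy cofibrations: the maps for which $A\to A'$ and $n+_{LA}LA'\to n'$ are cofibrations. They are generated by the maps $(i,Li)$ and $(0,i')$, with $i$ and $i'$ generating cofibrations of $\C$ and $\N$. Testing on these shows that $f$ is a cofibration in $\E$ exactly when $\omega f$ and the induced map of endofunctors are cofibrations. By \eqref{eq:leibniz}, cofibrations in $\E$ are closed under pushout products.

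Let $X$ and $X'$ be good, and consider the pushout in \eqref{eq:tensorE} at a cofibrant object. There $S'LT\to S'H$ is a trivial cofibration and $S'LT\to H'T$ is a weak equivalence, so both coprojections are weak equivalences. So are $LT'T\to H'T$ and $S'SL\to S'H$. Thus $X\otimes X'$ is good. The rest of (1) is immediate or follows from (H1). For (2), the domain of a pushout product of good cofibrations is good by (1).

For (3), suppose that $\omega f$ is a weak equivalence. Then $S\to S'$ is one at $Fx$ for each cofibrant $x$. Every cofibrant object of $\N$ receives a weak equivalence from such an $Fx$, so $S\to S'$ is a weak equivalence. By goodness so is $LT\to LT'$, and hence so is $T\to T'$. The second condition includes the third, and the third implies the first by \eqref{eq:zigzag}.
\end{proof}

We call a map of good objects a \emph{weak equivalence} when the conditions in (3) hold.

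\subsection{Attaching cells}
The next lemma says that cell attachments in either $\W$ or $\C$ can be imitated in $\E$.

\begin{Lemma}\label{lem:extend}
Let $X$ be good.
\begin{enumerate}
\item Every cofibration $i:\omega X\to w'$ is the image under $\omega$ of a good cofibration $X\to X'$.
\item For every cofibration $\pi X\to P$ there is a good cofibration $X\to X'$ such that $\pi X'$ and $P$ are homotopy equivalent under $\pi X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $k:A\to B$ be a generating trivial cofibration of $\W$. By Lemma~\ref{lem:inj}, $S$ specifies a retraction of $F(k\otimes w)$. Together with the identity this gives a map
\[
F(A\otimes w'+_{A\otimes w}B\otimes w)\to F(A\otimes w').
\]
The codomain is fibrant, so the map extends along the trivial cofibration $F(k\pp i)$. The result is a compatible retraction of $F(k\otimes w')$. These retractions define $S'$ with $S'F\cong F(-\otimes w')$, and a cofibration $S\to S'$. Now apply Theorem~\ref{thm:lift} to the cospan of $X$ and the cofibration $SL\to S'L$.

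(2) Define $\Lambda:\pi X/\C\to HI/\N$ by $\Lambda P=HI+_{L\pi X}LP$. Since $LP\to\Lambda P$ is always a trivial cofibration, $\Lambda$ is a left Quillen equivalence. Factor the transpose of $Fw\to HI\to\Lambda P$ as a cofibration $w\to w'$ followed by a trivial fibration $w'\to F^\vee\Lambda P$. Then $Fw'\to\Lambda P$ is a weak equivalence.

Take $X\to X'$ over $w\to w'$ as in (1). We have maps under $HI$
\[
\Lambda P\longleftarrow HI+_{Fw}Fw'\longrightarrow H'I\longleftarrow\Lambda\pi X'.
\]
The first three objects receive compatible weak equivalences from $Fw'$, and the last two from $L\pi X'$. So all three maps are weak equivalences. Therefore $P$ and $\pi X'$ are isomorphic in the homotopy category of $\pi X/\C$. Both are cofibrant and fibrant there, so they are homotopy equivalent.
\end{proof}

We need to bound the size of $X'$. The proof of the following is in the appendix.

\begin{Lemma}\label{lem:size}
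There is a regular cardinal $\kappa$ with these properties.
\begin{enumerate}
\item $\E$ satisfies the hypotheses of Section 3.
\item The generating cofibrations of $\C$ and $\W$ have $\kappa$-presentable domains and codomains.
\item In Lemma~\ref{lem:extend}, suppose that $X$ is $\kappa$-presentable and the given cofibration is a pushout of a generating one. Then $X'$ can be taken $\kappa$-presentable.
\end{enumerate}
\end{Lemma}

Fix such a $\kappa$. Let $J$ be a set of representatives for the good cofibrations between $\kappa$-presentable objects. By Lemma~\ref{lem:good}, every word in $J^*$ is isomorphic to a member of $J$, and every $J$-cell complex is good.

\begin{Proposition}\label{prop:counit}
Let $Q$ be a $J$-cell complex.
\begin{enumerate}
\item If $Q\to\omega^\vee v$ has the right lifting property for $J$, then its transpose $\omega Q\to v$ is a trivial fibration.
\item If $Q\to\pi^\vee C$ has the right lifting property for $J$, then its transpose $\pi Q\to C$ is a weak equivalence.
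\end{enumerate}
\end{Proposition}
\begin{proof}
A cell complex on maps between $\kappa$-presentable objects is a $\kappa$-directed colimit of $\kappa$-presentable cell complexes \cite[Sections 4 and 5]{MRV}. So $Q$ is a $\kappa$-directed colimit of good $\kappa$-presentable objects $X$.

(1) Consider a square from a generating cofibration $A\to B$ to $\omega Q\to v$. The map $A\to\omega Q$ factors through some $\omega X$. By Lemmas~\ref{lem:extend} and~\ref{lem:size} there is a map $X\to X'$ in $J$ lying over $\omega X\to\omega X+_AB$. The square gives $\omega X'\to v$, and the lifting property gives $X'\to Q$. The composite $B\to\omega X'\to\omega Q$ is a lift.

(2) Consider a square from a generating cofibration $A\to B$ to $\pi Q\to C$. Factor $A\to\pi Q$ through some $\pi X$, and put $P=\pi X+_AB$. The square gives a map $p:P\to C$. Choose $X\to X'$ in $J$, together with maps $g:P\to\pi X'$ and $h:\pi X'\to P$ that are homotopy inverse under $\pi X$. The lifting property, applied to $ph$, gives $X'\to Q$ under $X$ such that $\pi X'\to\pi Q\to C$ equals $ph$. Since $phg$ is homotopic to $p$ under $\pi X$, the composite
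\[
B\to P\xrightarrow{\ g\ }\pi X'\to\pi Q
\]
is a weak lift. Now apply (H3).
\end{proof}

\subsection{The transfer theorem}

\begin{Theorem}\label{thm:main}
Let $\C$ be a flexible model category, joined by a zigzag of Quillen equivalences to a monoidal model category $\W$ with cofibrant unit. Let $I\in\C$ be a cofibrant object corresponding to that unit. Then there are a monoidal skew closed structure $(\C,\otimes,[-,-],I)$ and a monoidal functor $G:\C\to\W$ with the following properties.
\begin{enumerate}
\item The functor $-\otimes B$ is left Quillen for every $B$, and $A\otimes-$ preserves all weak equivalences for cofibrant $A$. In particular Axiom MC holds. The internal hom preserves all weak equivalences in each variable.
\item The structure is homotopy monoidal. For every $B$ the map $l:I\otimes B\to B$ is a weak equivalence with cofibrant domain.
\item $G$ has cofibrant values, preserves weak equivalences and induces the same equivalence of homotopy theories as the zigzag. The map $1\to GI$ is a weak equivalence, and so is $GA\otimes GB\to G(A\otimes B)$ whenever $A$ is cofibrant.
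\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\V$ be the monoidal category of complexes associated to $(\E,J)$. It acts on $\C$ through $|-|$. By Proposition~\ref{prop:soa}, the functor $I\ast-=\pi|-|$ has the right adjoint $U=N\pi^\vee$. Proposition~\ref{prop:action} gives a monoidal skew closed structure with
\[
A\otimes B=A\ast|UB|,
\]
and a monoidal functor $G=\omega|U-|$.

Each $|UB|$ is good, so $-\otimes B$ is left Quillen and the objects $I\otimes B$ and $GB$ are cofibrant. By Propositions~\ref{prop:soa} and~\ref{prop:counit}(2), the counit $l=\epsilon:\pi|UB|\to B$ is a weak equivalence.

Let $f$ be a weak equivalence in $\C$. By naturality of $\epsilon$, so is $\pi|Uf|$. By Lemma~\ref{lem:good}(3), so are $Gf$ and, for cofibrant $A$, the map $A\otimes f$. As all objects are fibrant, the right Quillen functor $[B,-]$ preserves weak equivalences. Moreover $[f,-]$ is the mate of $-\otimes f$, so each $[f,C]$ is a weak equivalence by \cite[Corollary 1.4.4]{Ho}. This proves (1).

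By definition $\epsilon\circ\pi|u|=1_I$ and $\epsilon\circ\pi|m_{B,C}|=\epsilon_B\otimes C$. The latter map is a weak equivalence if $B$ is cofibrant. Hence $|u|$ is a weak equivalence of good objects, and so is $|m_{B,C}|$ for cofibrant $B$. Applying $A\ast-$ for cofibrant $A$ shows that $r$ and $\alpha$ are weak equivalences, which completes (2). Applying $\omega$ gives the claim about the constraints of $G$.

Finally, \eqref{eq:zigzag} joins $FGB$ to $L(I\otimes B)$ by natural weak equivalences, and $I\otimes-$ is a cofibrant replacement functor. So $FG$ presents the derived functor of $L$. With Proposition~\ref{prop:single} this completes (3).
\end{proof}

The elements of the internal hom are given by $\C(I,[A,B])\cong\C(I\otimes A,B)$. They are thus the weak maps for the cofibrant replacement comonad $I\otimes-$. By (3), $G$ induces a monoidal equivalence of homotopy categories. Hence $G[A,B]$ is the derived internal hom from $GA$ to $GB$, for all $A$ and $B$. If $\W$ is symmetric then $\C$ is homotopy symmetric monoidal in the sense of \cite{Bou17}.

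\section{Coherence for enriched categories}

A $\C$-category is quite strict: for instance, precomposition with any morphism preserves all the operations of the hom-objects. We now show that there are nonetheless enough of them. As in \cite{GPS} the method is a Yoneda embedding. The last step, which turns a bimodule into a zigzag, follows Schwede and Shipley \cite[Appendix A.2]{SS}.

Call a $\W$-functor a \emph{local equivalence} if it is the identity on objects and a weak equivalence on homs.

\begin{Theorem}\label{thm:coherence}
Give $\C$ the structure constructed in Theorem~\ref{thm:main}. For each small $\W$-category $\mathbf A$ there is a $\C$-category $\mathbf B$ such that $G\mathbf B$ and $\mathbf A$ are joined by a zigzag of local equivalences.
\end{Theorem}
\begin{proof}
The strong monoidal functor $\omega|-|:\V\to\W$ has the right adjoint $N\omega^\vee$, which is therefore monoidal, with monoidal counit. The counit is a trivial fibration by Proposition~\ref{prop:counit}(1). So we may assume that $\mathbf A=\omega|\mathbf D|$ for a $\V$-category $\mathbf D$.

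\emph{Construction of $\mathbf B$.} Let $\E'$ be the category of right $|\mathbf D|$-modules in $\E$, with representables $y_c=|\mathbf D(-,c)|$. Let $\D$ be the category of right $\mathbf D$-modules in $\C$, that is, families $Y(c)$ with associative and unital actions $Y(c)\ast\mathbf D(b,c)\to Y(b)$. In both, colimits are formed pointwise. Each $-\ast\mathbf D(b,c)$ is left Quillen, so $\D$ has a projective model structure. All of its objects are fibrant.

Form $\V'$ from $\E'$ and the $y_c$ as in Variant~\ref{var:soa}. Define $\ast:\C\times\V'\to\D$ by $(A\ast X)(c)=A\ast|X|(c)$. The hypotheses of Variant~\ref{var:action} hold. Regard $y_c$ as a complex with one cell, of stage $0$, and put
\[
Y_c=I\ast y_c,\qquad \mathbf B(c,d)=\langle Y_c,Y_d\rangle.
\]

\emph{The hom-objects of $\mathbf B$.} Let $X\in\V'$. Each $|X|(b)$ is built from the maps $\tau\otimes|\mathbf D(b,c)|$, so it is a $J$-cell complex, and is good. If $i$ is a cofibration of $\C$, then its pushout product with $\tau\cdot y_c$ is the map of free modules induced by a cofibration of $\C$. These two facts show that $-\ast X:\C\to\D$ is left Quillen.

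For $Y\in\D$, the lifting property in Variant~\ref{var:soa} says that each $|U'Y|(c)\to\pi^\vee Y(c)$ has the right lifting property for $J$. By Proposition~\ref{prop:counit}(2), the counit $\epsilon:I\ast U'Y\to Y$ is a weak equivalence.

Let $\eta_c:y_c\to U'Y_c$ be the unit. Then $I\ast\eta_c$ is a section of $\epsilon$, so $|\eta_c|$ is pointwise a weak equivalence of good objects. By Lemma~\ref{lem:good}(3), $-\ast\eta_c$ is a weak equivalence of left Quillen functors. Hence its mate
\begin{equation}\label{eq:yoneda}
\mathbf B(c,d)=\langle Y_c,Y_d\rangle\to Y_d(c)
\end{equation}
is a weak equivalence.

\emph{A bimodule.} Put $M_d=\omega|U'Y_d|$, a right $\mathbf A$-module. The action \eqref{eq:leftaction} makes $M$ a $(G\mathbf B,\mathbf A)$-bimodule. Since $\eta_d$ is the inclusion of a cell of stage $0$, the map $\omega|\eta_d|:\mathbf A(-,d)\to M_d$ is a projective cofibration of right modules. We have just seen that it is a weak equivalence.

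Acting on the resulting element $1\to M_c(c)$ gives a map
\begin{equation}\label{eq:bimodule}
G\mathbf B(c,d)\to M_d(c).
\end{equation}
It is the image under $\omega$ of a map $\theta:|U\mathbf B(c,d)|\to|U'Y_d|(c)$ of good objects. By the definition of \eqref{eq:leftaction}, $\epsilon\circ\pi\theta$ is the counit $\pi|U\mathbf B(c,d)|\to\mathbf B(c,d)$ followed by \eqref{eq:yoneda}. So $\pi\theta$ is a weak equivalence, and therefore \eqref{eq:bimodule} is one too.

\emph{The zigzag.} Both $\mathbf A$ and $G\mathbf B$ have cofibrant homs, so their modules and bimodules have projective model structures. Choose a trivial cofibration $M\to M'$ into a fibrant bimodule. Each $M_d\to M'_d$ is a trivial cofibration of right modules, as one checks on generators. Hence so is $\mathbf A(-,d)\to M'_d$.

Right $\mathbf A$-modules are enriched in $\W$ through its left action. Let $\mathbf E(c,d)$ be the hom-object from $M'_c$ to $M'_d$. Restriction gives a trivial fibration $\mathbf E(c,d)\to M'_d(c)$. The pullbacks
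\[
\mathbf P(c,d)=\mathbf A(c,d)\times_{M'_d(c)}\mathbf E(c,d)
\]
are the hom-objects between the arrows $\mathbf A(-,c)\to M'_c$, and so form a $\W$-category. We obtain $\W$-functors
\[
\mathbf A\longleftarrow\mathbf P\longrightarrow\mathbf E\longleftarrow G\mathbf B.
\]
The first is a trivial fibration on homs. The second is a local equivalence by two out of three. The third is one because \eqref{eq:bimodule} is a weak equivalence.
\end{proof}

\begin{Var}\label{var:semi}
In $\C$, and in the categories formed from it, we have only used trivial cofibrations with cofibrant domain. Theorems~\ref{thm:main} and~\ref{thm:coherence} therefore hold, with the same proofs, when $\C$ has just a left semi-model structure. Here a left Quillen functor is only required to preserve those trivial cofibrations whose domain is cofibrant.
\end{Var}

\section{Higher categories}\label{sec:applications}

\subsection{Applications}
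A monoidal structure on a presentable $\infty$-category is \emph{presentably monoidal} if its tensor product preserves colimits in each variable. We say that a skew structure on $\C$ \emph{presents} it if there are a monoidal model category $\W$ presenting it and a functor $G$ as in Theorem~\ref{thm:main}(3).

\begin{Corollary}
Let $\C$ be flexible. Every presentably monoidal structure on the underlying $\infty$-category of $\C$ is presented by a monoidal skew closed structure on $\C$ that satisfies Axiom MC and is homotopy monoidal.
\end{Corollary}
\begin{proof}
The given structure is presented by a monoidal model category $\W$ in our sense, with cofibrant unit \cite[Remark 4.1.8.9]{HA}; see \cite{NS} for the symmetric case. Choose a presentation $\X\to\C$ as in \cite{Du}. Its generating diagram can be carried across the equivalence of $\infty$-categories and rectified in $\W$, which gives a Quillen equivalence $\X\to\W$. Now apply Theorem~\ref{thm:main}.
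\end{proof}

This applies to the cartesian and Gray tensor products on any flexible model of $(\infty,n)$-categories. It also applies to the tensor product of $\infty$-operads on algebraically fibrant dendroidal sets, and to the smash product on any flexible model of spectra.

\begin{Corollary}
Let $\C$ be any flexible model of $(\infty,n)$-categories. It has a monoidal skew closed structure satisfying Axiom MC in which $[A,B]$ is the $(\infty,n)$-category of functors from $A$ to $B$, for all $A$ and $B$. Every small $(\infty,n+1)$-category is equivalent to a $\C$-category.
\end{Corollary}
\begin{proof}
Take for $\W$ Rezk's cartesian model category of $\Theta_n$-spaces \cite{Re}. Categories enriched in it model $(\infty,n+1)$-categories \cite{BR}. Apply Theorems~\ref{thm:main} and~\ref{thm:coherence}.
\end{proof}

For Grothendieck $\infty$-groupoids, Henry \cite{He16} reduced the following statement to a conjecture about pushouts. Proofs of that conjecture and of the homotopy hypothesis are given in the recent preprint \cite{OAI}.
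\begin{itemize}
\item[(HH)] The $\infty$-groupoids for a coherator have a left semi-model structure, with cofibrations generated by the globular boundary inclusions and all objects fibrant, which is Quillen equivalent to spaces.
\end{itemize}
Examples~\ref{ex:flexible}(3) and Variant~\ref{var:semi} now give the following.

\begin{Corollary}
Granting \textup{(HH)}, the Grothendieck $\infty$-groupoids for any coherator form a monoidal skew closed category whose unit is the free $\infty$-groupoid on a point. The objects of $[A,B]$ are the weak maps from $A$ to $B$, and its homotopy type is the mapping space. Every small $(\infty,1)$-category is equivalent to a category strictly enriched in Grothendieck $\infty$-groupoids.
\end{Corollary}

\subsection{Two counterexamples}
The structure in Theorem~\ref{thm:main} cannot in general be made monoidal.

\begin{Proposition}
The category of algebraic Kan complexes has no monoidal structure whose unit is cofibrant and non-empty.
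\end{Proposition}
\begin{proof}
The chosen fillers for the two one-dimensional horns give two unary operations on vertices, and no other horn filler adds a vertex. So the endomorphisms of $F\Delta^0$ form a free monoid on two letters $a$ and $b$.

Let $I$ be cofibrant and non-empty. There is a map $x:F\Delta^0\to I$. Since $F\Delta^0\to1$ is a trivial fibration, there is also a map $p:I\to F\Delta^0$. Put $t=px$. If $I$ were a monoidal unit, then its endomorphisms $xap$ and $xbp$ would commute. This gives $tatbt=tbtat$, which is impossible in a free monoid.
\end{proof}

Nor can flexibility be weakened to the requirement that all objects be fibrant. Let $\Top$ denote $\Delta$-generated spaces. Topological categories form a model category in which all objects are fibrant \cite{Mu}, and it is Quillen equivalent to the cartesian model category for quasi-categories. The obstruction below is cocategorical, like that of \cite{BG}, and rests on an observation of Lumsdaine \cite{Lu}.

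\begin{Proposition}
No monoidal skew closed structure on topological categories satisfies Axiom MC and presents the cartesian product of $\infty$-categories.
\end{Proposition}
\begin{proof}
Suppose otherwise. Then $[\mathbf 2,-]$ is right Quillen and presents the formation of arrow $\infty$-categories. Choose an object $o$ of $[\mathbf 2,\mathbf 2]$ representing the identity functor.

For a space $X$, let $\Sigma X$ be the category with objects $0$ and $1$ whose non-identity arrows go from $0$ to $1$ and form the space $X$. Let $RX$ be the fibre over $o$ of the fibration $[\mathbf 2,\Sigma X]\to[\mathbf 2,\mathbf 2]$. It presents the $\infty$-category of sections of $\Sigma X\to\mathbf 2$, which is the $\infty$-groupoid $X$. In particular $RS^1$ has distinct parallel arrows.

The functor sending $X$ to the underlying category of $RX$ is continuous and accessible. So it is represented by a cocategory $s,t:K_0\rightrightarrows K_1$ in $\Top$. Cocomposition sends a point $x\in K_1$ into one of the two copies of $K_1$ in $K_1+_{K_0}K_1$. The counit law collapsing that copy shows that $x$ lies in the image of $s$ or of $t$. Hence an arrow of $RX$ is determined by its source and target, a contradiction.
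\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:size}}
Let $\kappa$ be an uncountable regular cardinal. Let $\Gamma$ be a conservative cocontinuous functor between locally $\kappa$-presentable categories which preserves $\kappa$-presentable objects. We claim that it also reflects them.

Suppose that $\Gamma X$ is $\kappa$-presentable, and write $X$ as a $\kappa$-directed colimit of $\kappa$-presentable objects $X_i$. Some $\Gamma X_{i_0}\to\Gamma X$ has a section. Choose $i_0\le i_1\le\cdots$ so that each $\Gamma X_{i_n}\to\Gamma X_{i_{n+1}}$ equals the composite
\[
\Gamma X_{i_n}\to\Gamma X\to\Gamma X_{i_0}\to\Gamma X_{i_{n+1}}.
\]
This is possible because the two maps agree in $\Gamma X$. Then $\Gamma$ inverts $\operatorname{colim}_nX_{i_n}\to X$. So $X$ is a countable colimit of $\kappa$-presentable objects, which proves the claim.

We apply this to two functors. The first is the projection to $\W$ from the category of pairs $(w,S)$ with $SF\cong F(-\otimes w)$. The second is
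\[
\E\to\W\times\C^{\mathbb A}\times\N^{\mathbb A},\qquad X\mapsto(w,\ T|_{\mathbb A},\ H|_{\mathbb A}),
\]
where we restrict to the free objects on representables. Both are cocontinuous. They are conservative because $\N$ is generated under colimits by the image of $F$, and $\C$ by the free objects on representables.

Use the accessible factorisation functors given by the small object argument. In Lemma~\ref{lem:extend}(2), the object $w'$ is then an accessible functor of $X$ and $\pi X\to P$. In Lemma~\ref{lem:extend}(1) we first lift $w'$ through the first functor above. The diagrams $T'|_{\mathbb A}$ and $H'|_{\mathbb A}$ are then produced by the first step in the proof of Theorem~\ref{thm:lift}, which is an accessible functor of $X$ and $(w,S)\to(w',S')$. Finally $X'$ is a lift of $(w',T'|_{\mathbb A},H'|_{\mathbb A})$ through the second functor.

Consider these finitely many accessible functors, together with $\omega$, $\pi$, and the tensor product and unit of $\E$. By the uniformization theorem \cite[Theorem 2.19]{AR}, there are arbitrarily large regular $\kappa$ for which they are all $\kappa$-accessible and preserve $\kappa$-presentable objects. Choose one that is uncountable and large enough for (2). Then (1) holds, and (3) follows from the claim. \qed

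\end{document}
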